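\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ret}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\RiSt}{RiSt}
\DeclareMathOperator{\pr}{pr}

\title[Conjugacy separable groups with prescribed subgroups]{Conjugacy separable branch groups with prescribed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

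\begin{document}

\begin{abstract}
We prove that every countable residually finite group embeds in a $2$-generated just infinite branch group all of whose finite index subgroups are conjugacy separable.
This determines the subgroups of finitely generated conjugacy separable groups.
For a finitely generated group $G$, the embedding can be chosen so that two elements of $G$ become conjugate exactly when they are conjugate in the profinite completion of $G$, which is best possible.
\end{abstract}
\maketitle

\section{Introduction}

\noindent In 1958, Mal'cev~\cite{Malcev58} pointed out that the finite quotients of a group can be used to solve its decision problems.
For the word problem the relevant property is residual finiteness.
For the conjugacy problem it is \emph{conjugacy separability}, which requires that elements that are conjugate in every finite quotient are already conjugate in the group.
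A finitely presented group with this property has solvable conjugacy problem~\cite{Malcev58,Mostowski66}.
Conjugacy separability is known for virtually polycyclic groups~\cite{Remeslennikov69,Formanek76}, virtually free groups~\cite{Dyer79}, right-angled Artin groups~\cite{Minasyan12}, fundamental groups of compact orientable $3$-manifolds~\cite{HWZ13}, and free-by-cyclic groups~\cite{DHKT}.
Wilson and Zalesskii~\cite{WZ97} established it for certain torsion groups acting on rooted trees.
More recently, Bishop, Ferov, and Pengitore~\cite{BFP} showed that the first Grigorchuk group is \emph{hereditarily conjugacy separable}, that is, all of its finite index subgroups are conjugacy separable.
On the other hand, the residually finite groups $\SL_n(\Z)$ with $n \geq 3$ are not conjugacy separable~\cite{Remeslennikov71,Stebe72}.

The two properties behave very differently with respect to subgroups.
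Residual finiteness passes to all subgroups, and by a theorem of Wilson~\cite{Wilson80} every countable residually finite group embeds in a $2$-generated residually finite group.
Conjugacy separability need not even pass to subgroups of finite index~\cite{CZ09,MM12}.
This leads to the problem of determining which groups occur as subgroups of finitely generated conjugacy separable groups.
Such a subgroup is necessarily countable and residually finite.
None of the conjugacy separable groups listed above contains $\SL_3(\Z)$, and we know of no earlier answer even for this one group.
Our main result shows that there is no further restriction.

\begin{restatable}{theoremx}{MainTheorem}\label{thm:main}
Every countable residually finite group embeds in a $2$-generated just infinite branch group that is hereditarily conjugacy separable.
\end{restatable}

Embeddings of finitely generated residually finite groups into finitely generated branch groups were constructed by Kionke and Schesler~\cite{KS}.
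Bishop and Schesler~\cite{BS} constructed such an embedding that is \emph{Frattini}, meaning that non-conjugate elements remain non-conjugate.
For our purpose some conjugacy classes have to be merged.
Indeed, if two elements of $G$ are conjugate in the profinite completion $\widehat{G}$, then they are conjugate in every finite quotient of every overgroup of $G$, and hence in every conjugacy separable overgroup.
We deduce Theorem~\ref{thm:main} from the following more precise statement.
Applied to $K = \widehat{G}$ for a finitely generated residually finite group $G$, it shows that no other classes need to be merged.

\begin{restatable}{theoremx}{EmbeddingTheorem}\label{thm:embedding}
Let $K$ be a second countable profinite group and let $G \leq K$ be a countable subgroup.
Then there is a $2$-generated, just infinite, hereditarily conjugacy separable branch group $\Gamma$ and a continuous Frattini embedding $\theta \colon K \to \widehat{\Gamma}$ with $\theta(G) \leq \Gamma$.
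In particular, two elements of $G$ are conjugate in $K$ if and only if their images are conjugate in $\Gamma$.
\end{restatable}

\noindent We record two consequences.
The first is the analogue of Wilson's theorem for conjugacy separability.

\begin{corollary}\label{cor:frattini}
A countable group is conjugacy separable if and only if it admits a Frattini embedding into a $2$-generated hereditarily conjugacy separable group.
\end{corollary}

\begin{corollary}\label{cor:universal}
There is a $2$-generated hereditarily conjugacy separable group that contains every finitely generated linear group and every finitely presented residually finite group.
\end{corollary}

\noindent Our construction is not effective, and it says nothing about finitely presented overgroups.

\begin{question}
Does $\SL_3(\Z)$ embed in a finitely presented conjugacy separable group?
\end{question}

The proof of Theorem~\ref{thm:embedding} has three steps.
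First we embed $K$ in a Cartesian product of finite simple groups and enlarge $G$ to a countable subgroup $H$ that contains all the conjugators it needs.
Then we let $H$ act on a rooted tree by automorphisms that carry its finite quotients along a ray, as in~\cite{KS,BS}.
We store generators of $H$ at successive levels of a single copy of $\Alt(5)$, which adapts an idea of B.~H.~Neumann and H.~Neumann~\cite{NN59}.
The resulting group has the layered structure of the examples of P.~M.~Neumann~\cite{Neumann86} and Segal~\cite{Segal01}.
Finally we analyse conjugacy through first return maps, as is customary for groups acting on rooted trees~\cite{WZ97,GW00,GNS01}.
The main point is that the positions of the non-trivial sections can be chosen so that all sufficiently deep return maps of every element are of one of two simple types.
A choice of positions by counting was also used in~\cite{KS}, in order to preserve torsion.

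\subsection*{Notation}
Groups act on the left and $[g,h] = ghg^{-1}h^{-1}$.
If $A$ acts on a finite set $X$, we write $U \wr A = U^X \rtimes A$.
Throughout, $C = \Alt(5)$ and $t \in C$ is a fixed involution.

\section{Frattini embeddings into finite simple groups}\label{sec:finite}

We use the following result of Liebeck and Shalev.

\begin{theorem}[{\cite[Theorem~1.1]{LS01}}]\label{thm:LS}
There is a constant $c_0$ such that $S^k = A$ whenever $A$ is a finite non-abelian simple group, $S \subseteq A$ is a non-trivial conjugacy class, and $k \geq c_0 \log|A| / \log|S|$.
\end{theorem}

Fix a positive integer $k_0 \geq 8c_0$ and put $r = 2k_0+1$.
It will be important that $r$ is an absolute constant.

\begin{proposition}\label{prop:simple}
For every finite group $Q$ and every integer $N \geq 1$ there is a finite non-abelian simple group $A$ with the following properties.
\begin{enumerate}
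\item[(A1)] There are Frattini embeddings $\varepsilon \colon Q \to A$ and $\iota \colon C \to A$.
\item[(A2)] Every element of $A$ is a product of exactly $r$ conjugates of $\iota(t)$.
\item[(A3)] There are homomorphisms $\iota_1,\ldots,\iota_r \colon C \to A$, each conjugate to $\iota$, such that $\iota_1 = \iota_2$ and the groups $\iota_i(C)$ generate $A$.
\item[(A4)] Every element of $A$ has order at most $|A|/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime $q \equiv 1 \pmod{60|Q|}$.
Then $\F_q$ is a splitting field for $Q$ and for $C$, and its characteristic divides neither group order.
Hence every complex character of $Q$ or $C$ is the Brauer character of a representation over $\F_q$.

Let $\chi_1,\ldots,\chi_s$ be the irreducible characters of $Q$.
For non-conjugate $g,h \in Q$, the equation $\sum_i a_i\chi_i(g) = \sum_i a_i \chi_i(h)$ defines a proper subspace of $\mathbb{R}^s$.
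Choose positive integers $a_i$ outside these finitely many subspaces, and let $\rho$ be a representation over $\F_q$ with Brauer character $|Q|\sum_i a_i\chi_i$.
This character separates the conjugacy classes of $Q$.
Moreover $\det \rho = 1$, because $\rho$ is a sum of $|Q|$ copies of one representation.
For $C$ we use a $3$-dimensional representation $\rho'$ with character values $3$, $-1$, $0$, $(1\pm\sqrt5)/2$ on the five conjugacy classes.
It has determinant $1$ since $C$ is perfect.

Let $m > \max(q,\dim\rho)$ be a prime and let $A = \SL_m(q)$.
This group is simple because $m$ is coprime to $q-1$.
Let $\varepsilon$ be the sum of $\rho$ and a trivial representation, and let $\iota$ be the sum of $\lfloor m/3 \rfloor$ copies of $\rho'$ and a trivial representation.
The Brauer characters of $\varepsilon$ and $\iota$ separate conjugacy classes, and conjugate matrices have the same eigenvalues.
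This gives (A1).

The $(-1)$-eigenspace $U$ of $\iota(t)$ has dimension $e = 2\lfloor m/3\rfloor$, so $e \geq 2m/5$ and $m-e \geq m/3$.
The elements of $A$ that act trivially on $U$ and on $\F_q^m/U$ permute the $q^{e(m-e)}$ complements of $U$ transitively.
Therefore the conjugacy class $S$ of $\iota(t)$ satisfies
\[
|S| \geq q^{e(m-e)} \geq q^{m^2/8} \geq |A|^{1/8}.
\]
By Theorem~\ref{thm:LS} we have $S^k = A$ for all $k \geq k_0$, which gives (A2).
Since $A$ is $2$-generated~\cite{Steinberg62}, it is generated by $2k_0$ elements of $S$, and thus by $2k_0$ conjugates of $\iota(C)$.
Listing one of them twice gives (A3).

Finally, an element of $A$ generates a matrix algebra with at most $q^m$ elements, so its order is less than $q^m$.
As $|A| \geq q^{m(m-1)/2}$, property (A4) holds once $m$ is large enough.
\end{proof}

Now let $(A_n)_{n \geq 1}$ be any sequence of groups as in Proposition~\ref{prop:simple}.
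Let $P = \prod_{n \geq 1} A_n$, with projections $\pr_n \colon P \to A_n$, and combine the embeddings of $C$ from (A1) into a single homomorphism $\iota \colon C \to P$.
We call a homomorphism $C \to P$ \emph{standard} if it is conjugate in $P$ to $\iota$.

\begin{lemma}\label{lem:closure}
For every countable subgroup $G_0 \leq P$ there are standard homomorphisms $\kappa_1,\kappa_2,\ldots$ such that $H = \langle \kappa_i(C) : i \geq 1\rangle$ has the following properties.
\begin{enumerate}
\item[(H1)] $H$ contains $G_0$ and $\bigoplus_{n} A_n$.
\item[(H2)] Any two elements of $H$ that are conjugate in $P$ are conjugate in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying (A2) in each coordinate, we see that every element of $P$ is a product of $r$ conjugates of $\iota(t)$.
Hence every countable subset of $P$ lies in a subgroup generated by the images of countably many standard homomorphisms.
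Let $G_1$ be such a subgroup containing $G_0$ and $\bigoplus_n A_n$.
Given $G_i$, let $G_{i+1}$ be such a subgroup that contains $G_i$, as well as one conjugator for each pair of elements of $G_i$ that are conjugate in $P$.
Then $H = \bigcup_i G_i$ is as required.
\end{proof}

\section{Automorphisms of rooted trees}\label{sec:trees}

In this section, $(A_n)_{n \geq 0}$ is a sequence of non-trivial finite groups, each acting faithfully and transitively on a finite set $X_n$.
General background can be found in~\cite{BGS03}.

\subsection{Iterated wreath products}
Let $\T_n$ be the rooted tree whose vertices of level $m$ are the words in $X_n \times \cdots \times X_{n+m-1}$.
For an automorphism $g$ of $\T_n$ and a vertex $v$ of level $m$, the \emph{section} $g_v$ is the automorphism of $\T_{n+m}$ defined by $g(vv') = g(v)g_v(v')$.
Sections satisfy
\begin{equation}\label{eq:sections}
(gh)_v = g_{h(v)}h_v .
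\end{equation}
The permutation of $X_{n+m}$ induced by $g_v$ is the \emph{label} of $g$ at $v$.
An automorphism is determined by its labels, and these may be prescribed arbitrarily.
Let $W_n$ be the profinite group of all automorphisms of $\T_n$ whose labels at level $m$ lie in $A_{n+m}$ for every $m$.
We identify $A_n$ with the group of \emph{rooted} elements of $W_n$, that is, those whose first level sections are all trivial.
Then $W_n = W_{n+1} \wr A_n$.
We write $\pi_m(g)$ for the permutation that $g$ induces on level $m$.

\subsection{Branch groups}
For $\Gamma \leq W_0$, let $\St_\Gamma(m)$ be the kernel of $\pi_m$ on $\Gamma$.
Let $\RiSt_\Gamma(v)$ be the group of elements of $\Gamma$ that move only descendants of the vertex $v$.
The group $\Gamma$ is a \emph{branch group} if, for every $m$, it is transitive on level $m$ and the product of the groups $\RiSt_\Gamma(v)$ over that level has finite index in $\Gamma$.
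A group is \emph{just infinite} if it is infinite and all its proper quotients are finite.

We call a sequence of subgroups $\Gamma_n \leq W_n$ \emph{layered} if $\Gamma_n = \Gamma_{n+1} \wr A_n$ for every $n$.
By induction, we then have
\begin{equation}\label{eq:layered}
\Gamma_0 = \{\, g \in W_0 : g_v \in \Gamma_m \text{ for all } v \text{ of level } m \,\}
\end{equation}
for every $m$.
The next lemma is standard, and its proof is due to Grigorchuk~\cite[Theorem~4]{Grigorchuk00}.

\begin{lemma}\label{lem:layered}
Let $(\Gamma_n)_{n \geq 0}$ be a layered sequence of perfect groups.
Then every non-trivial normal subgroup of $\Gamma_0$ contains $\St_{\Gamma_0}(m)$ for some $m$.
Moreover, $\Gamma_0$ is a just infinite branch group with profinite completion $W_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:layered}, the group $\Gamma_0$ is dense in $W_0$.
In particular it is infinite and transitive on each level.
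Also, $\St_{\Gamma_0}(m)$ is the product of the groups $\RiSt_{\Gamma_0}(v) \cong \Gamma_m$ over level $m$.
So $\Gamma_0$ is a branch group.

Let $N$ be a normal subgroup and suppose that $g \in N$ moves a vertex $v$ of level $m$.
For $x,y \in \RiSt_{\Gamma_0}(v)$, the element $gxg^{-1}$ commutes with $x$ and $y$.
Hence $[x^{-1},y] = [[g,x],y] \in N$.
Since $\RiSt_{\Gamma_0}(v)$ is perfect, it lies in $N$, and transitivity gives $\St_{\Gamma_0}(m) \leq N$.
The remaining assertions follow.
\end{proof}

\subsection{Return maps}
Let $g \in W_n$ and let $v$ be a vertex whose orbit under $\langle g \rangle$ has length $\ell$.
The \emph{return map} of $g$ at $v$ is
\[
\ret{g}{v} = (g^\ell)_v = g_{g^{\ell-1}(v)} \cdots g_{g(v)}\, g_v .
\]
Since $g^{\ell i}(vv') = v\,\ret{g}{v}^i(v')$, return maps can be computed in stages:
\begin{equation}\label{eq:stages}
\ret{g}{vv'} = \ret{(\ret{g}{v})}{v'} .
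\end{equation}
We need the following form of the usual description of conjugacy in wreath products.

\begin{lemma}\label{lem:lifting}
Let $(\Gamma_n)_{n \geq 0}$ be layered and let $m \geq 1$.
Suppose that $g,g' \in \Gamma_0$ and $w \in W_0$ satisfy $wgw^{-1} = g'$.
Then $\ret{g}{v}$ and $\ret{g'}{w(v)}$ are conjugate in $W_m$ for every vertex $v$ of level $m$.
If they are conjugate in $\Gamma_m$ for every such $v$, then there is $u \in \Gamma_0$ with $ugu^{-1} = g'$ and $\pi_m(u) = \pi_m(w)$.
\end{lemma}

\begin{proof}
The $g$-orbit of $v$ and the $g'$-orbit of $w(v)$ have the same length $\ell$.
Taking sections at $v$ in $wg^\ell = g'^\ell w$ gives $w_v\, \ret{g}{v} = \ret{g'}{w(v)}\, w_v$, which is the first claim.

For the second claim, choose one vertex $v$ in each $g$-orbit on level $m$, together with $\gamma \in \Gamma_m$ such that $\gamma\, \ret{g}{v} = \ret{g'}{w(v)}\,\gamma$.
Define $u$ by $\pi_m(u) = \pi_m(w)$ and
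\[
u_{g^i(v)} = (g'^i)_{w(v)}\; \gamma\; \bigl((g^i)_v\bigr)^{-1} \qquad (0 \leq i \leq \ell).
\]
The values for $i = 0$ and $i = \ell$ agree by the choice of $\gamma$, and $u \in \Gamma_0$ by~\eqref{eq:layered}.
The elements $ug$ and $g'u$ agree on level $m$.
By~\eqref{eq:sections}, both have the section $(g'^{i+1})_{w(v)}\,\gamma\,((g^i)_v)^{-1}$ at $g^i(v)$ for $0 \leq i < \ell$.
Thus $ug = g'u$.
\end{proof}

We will also use a simple conjugacy invariant.
For $a \in A_j$, let $[a]$ denote its conjugacy class, regarded as an element of the free abelian group on the non-trivial conjugacy classes of $A_j$.
Here we put $[1] = 0$.
For $g \in W_n$ and $j > n$, define
\[
\mu_j(g) = \sum_{v} [\,\text{label of } g \text{ at } v\,],
\]
where $v$ runs over the vertices in $X_n \times \cdots \times X_{j-1}$ that are fixed by $g$.
If $w \in W_n$, then $w$ maps the fixed vertices of $g$ bijectively to those of $wgw^{-1}$.
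At a fixed vertex $v$ we have $(wgw^{-1})_{w(v)} = w_v g_v w_v^{-1}$.
Therefore
\begin{equation}\label{eq:mu-invariant}
\mu_j(wgw^{-1}) = \mu_j(g).
\end{equation}

\section{Constructing the overgroup}\label{sec:construction}

From now on we fix a second countable profinite group $K$ and a countable subgroup $G \leq K$.
Write $K = \varprojlim Q_n$ for an inverse sequence $(Q_n)_{n \geq 1}$ of finite quotients of $K$.

\subsection{The alphabets}\label{subsec:alphabets}
For each $n \geq 1$, apply Proposition~\ref{prop:simple} to $Q_n$ and
\[
N_n = 4(r+3)\bigl(60(r+n)\bigr)^{3n^2}.
\]
We denote the resulting simple group by $A_n$, its Frattini embeddings by $\varepsilon_n \colon Q_n \to A_n$ and $\iota_n \colon C \to A_n$, and the homomorphisms from (A3) by $\iota_{n,1},\ldots,\iota_{n,r}$.
The maps $\varepsilon_n$ induce a continuous homomorphism $\varepsilon \colon K \to P = \prod_{n \geq 1} A_n$.
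Let $H$ and $\kappa_1,\kappa_2,\ldots$ be given by Lemma~\ref{lem:closure} for $G_0 = \varepsilon(G)$.

For $n \geq 1$ let $X_n = A_n$, with $A_n$ acting by left multiplication.
The set
\[
R_n = \bigcup_{i=1}^{r} \iota_{n,i}(C) \;\cup\; \bigcup_{i < n} \pr_n(\kappa_i(C))
\]
is a symmetric generating set of $A_n$ that contains $1$ and has at most $60(r+n)$ elements.
Let $E_n$ be the set of all elements $b\,a^j\,b'$, where $j \in \Z$ and each of $a,b,b'$ is a product of at most $n^2$ elements of $R_n$.
This set is symmetric and contains $1$.
By (A4),
\begin{equation}\label{eq:small}
|E_n| \leq |R_n|^{3n^2}\,\frac{|A_n|}{N_n} \leq \frac{|A_n|}{4(r+3)}.
\end{equation}

\begin{lemma}\label{lem:positions}
For each $n \geq 1$ there is a set $S_n = \{x_n,y_n,z_n,u_{n,1},\ldots,u_{n,r}\}$ of $r+3$ distinct letters of $X_n$ with the following properties.
\begin{enumerate}
\item[(S1)] If $p,p' \in S_n$ are distinct, then $p'p^{-1} \notin E_n$.
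\item[(S2)] There is $a \in A_n$ with $au_{n,2} = u_{n,1}$ and $aS_n \cap S_n = \{u_{n,1}\}$.
\item[(S3)] There is $b \in A_n$ with $bS_n \cap S_n = \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a finite non-abelian group, at most three quarters of the elements have trivial square.
By~\eqref{eq:small} we can thus choose $a \notin E_n$ with $a^2 \neq 1$.
Put $u_{n,2} = 1$ and $u_{n,1} = a$.
Choose the remaining letters one at a time, avoiding the set $(E_n \cup \{a,a^{-1}\})p$ for each letter $p$ chosen before.
At each step this excludes at most $3(r+2)|E_n| < |A_n|$ elements, so the choice is possible.
Now (S1) holds by construction.
If $p' = ap$ with $p,p' \in S_n$, then $\{p,p'\} = \{u_{n,1},u_{n,2}\}$, and $a^2 \neq 1$ forces $p' = u_{n,1}$.
This gives (S2).
Finally, $|A_n| \geq N_n > (r+3)^2$, so any $b$ outside $S_nS_n^{-1}$ gives (S3).
\end{proof}

\subsection{The groups \texorpdfstring{$\Gamma_n$}{Gamma n}}
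For $d = (h,c) \in P \times C$ and $n \geq 1$, we define $d^{[n]} \in W_n$ to be the element that fixes the first level of $\T_n$ and has the sections
\begin{equation}\label{eq:directed}
(d^{[n]})_p =
\begin{cases}
d^{[n+1]} & \text{if } p = x_n,\\
(\kappa_n(c),1)^{[n+1]} & \text{if } p = y_n,\\
\pr_{n+1}(h) & \text{if } p = z_n,\\
\iota_{n+1,i}(c) & \text{if } p = u_{n,i},\\
1 & \text{if } p \notin S_n.
\end{cases}
\end{equation}
The sections in the third and fourth line are rooted.
By induction on $m$, these formulas determine $\pi_m(d^{[n]})$ for all $n$ and $d$, and show that it depends homomorphically on $d$.
Thus $d \mapsto d^{[n]}$ is a homomorphism.
It is continuous, and $d^{[n]}$ does not depend on the first $n$ coordinates of $h$.

Let $D = H \times C$.
We exhaust $D$ by the subgroups $D_n = \langle \Delta_n \rangle$, where
\[
\Delta_n = (\{1\} \times C) \;\cup\; \bigcup_{i<n} \bigl(\kappa_i(C) \times \{1\}\bigr).
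\]
Each $D_n$ is generated by perfect subgroups and is therefore perfect.
We define
\[
\Gamma_n = \langle A_n, D_n^{[n]} \rangle \leq W_n .
\]
This is a perfect group with the finite symmetric generating set $\Sigma_n = R_n \cup \Delta_n^{[n]}$.
By~\eqref{eq:directed}, all first level sections of elements of $\Sigma_n$ lie in $\Sigma_{n+1}$.
The next proof uses the commutator trick of Grigorchuk and Segal, compare~\cite[Lemma~4]{Segal01}.

\begin{lemma}\label{lem:wreath}
For every $n \geq 1$ we have $\Gamma_n = \Gamma_{n+1} \wr A_n$ and $D^{[n]} \leq \Gamma_n$.
\end{lemma}

\begin{proof}
We first note that, for every $n$, the normal closure of $A_n$ in $\Gamma_n$ is $\Gamma_n$.
Indeed, if $b$ is as in (S3), then $D_n^{[n]}$ commutes with $bD_n^{[n]}b^{-1}$.
Hence the image of the perfect group $D_n^{[n]}$ modulo this normal closure is abelian, and so it is trivial.

The inclusion $\Gamma_n \leq \Gamma_{n+1} \wr A_n$ follows from~\eqref{eq:sections}.
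For the reverse inclusion, let $L$ be the group of all $\gamma \in \Gamma_{n+1}$ for which $\Gamma_n$ contains the element of $W_{n+1}^{X_n}$ with entry $\gamma$ at $u_{n,1}$ and trivial entries elsewhere.
As $A_n$ is transitive on $X_n$, it suffices to prove that $L = \Gamma_{n+1}$.

The sections of $D_n^{[n]}$ at the letters of $S_n$ include the groups $D_n^{[n+1]}$, $(\kappa_n(C) \times \{1\})^{[n+1]}$, and $\iota_{n+1,i}(C)$ for all $i$.
Together these generate $\Gamma_{n+1}$.
Conjugation by $A_n$ moves any of these sections to $u_{n,1}$.
Thus every element of $\Gamma_{n+1}$ is the section at $u_{n,1}$ of an element of $\Gamma_n$ that fixes the first level.
It follows that $L$ is normal in $\Gamma_{n+1}$.

Let $a$ be as in (S2) and let $c,c' \in C$.
The commutator
\[
\bigl[(1,c)^{[n]},\; a\,(1,c')^{[n]}a^{-1}\bigr]
\]
has trivial sections outside $S_n \cap aS_n = \{u_{n,1}\}$.
Since $\iota_{n+1,1} = \iota_{n+1,2}$, its section at $u_{n,1}$ is $\iota_{n+1,1}([c,c'])$.
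So $L$ meets the simple group $A_{n+1}$ non-trivially and therefore contains it.
By the first paragraph, $L = \Gamma_{n+1}$.

For the second assertion, let $d \in D$.
For all large $n$ we have $d \in D_n$, and hence $d^{[n]} \in \Gamma_n$.
Whenever $d^{[n+1]} \in \Gamma_{n+1}$, all sections in~\eqref{eq:directed} lie in $\Gamma_{n+1}$, so that $d^{[n]} \in \Gamma_n$ by the first assertion.
Downward induction on $n$ completes the proof.
\end{proof}

\subsection{The group \texorpdfstring{$\Gamma$}{Gamma}}
We add one more level in order to obtain a $2$-generated group.
The group $\Gamma_1$ is generated by two finite non-abelian simple groups, and hence by finitely many involutions $t_1,\ldots,t_s$.
Let $k = 2s+3$, let $X_0 = \{1,\ldots,k\}$ and $A_0 = \Alt(k)$, and define
\[
\Gamma = \Gamma_0 = \Gamma_1 \wr A_0 \leq W_0 .
\]

\begin{proposition}\label{prop:Gamma}
The group $\Gamma$ is a $2$-generated just infinite branch group with profinite completion $W_0$.
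Each of its finite index subgroups contains $\St_\Gamma(m)$ for some $m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wreath}, the sequence $(\Gamma_n)_{n \geq 0}$ is layered, and it consists of perfect groups.
In view of Lemma~\ref{lem:layered}, it remains to find two generators.
Let $\sigma = (1\ 2\ \ldots\ k)$ and $\tau = (1\ 2\ 3)$, and let
\[
f = (1,1,1,t_1,\ldots,t_s,1,\ldots,1) \in \Gamma_1^{k}.
\]
The elements $f$ and $\tau$ commute and have orders $2$ and $3$.
Hence $\Lambda = \langle \sigma, f\tau \rangle$ contains $f$ and $\langle \sigma,\tau\rangle = A_0$.

Given $i,j \leq s$, choose $a \in A_0$ that sends the position of $t_j$ to the position of $t_i$ and sends the other $s-1$ points of the support of $f$ outside this support.
Then $[f,afa^{-1}]$ has the entry $[t_i,t_j]$ in one coordinate and is trivial in all others.
Conjugating by $A_0$ and by the $A_0$-conjugates of $f$, we see that $\Lambda$ contains the normal closure of all $[t_i,t_j]$ in each factor $\Gamma_1$.
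This normal closure is $[\Gamma_1,\Gamma_1] = \Gamma_1$, so $\Lambda = \Gamma$.
\end{proof}

\section{Separation of the conjugacy classes}\label{sec:separation}

For $n \geq 1$, we call an element of $\Gamma_n$ \emph{elementary} if it lies in $A_n$ or in $D^{[n]}$.
We first show that all sufficiently deep return maps of an element of $\Gamma$ are elementary.

\begin{lemma}\label{lem:one-step}
Let $n \geq 1$ and let $g$ be a product of at most $n^2$ elements of $\Sigma_n$.
Then $\ret{g}{p}$ is elementary for every $p \in X_n$.
\end{lemma}

\begin{proof}
Write $g = s_\lambda \cdots s_1$ with $s_i \in \Sigma_n$ and $\lambda \leq n^2$.
Let $a$ and $b_i$ be the images in $A_n$ of $g$ and of $s_{i-1}\cdots s_1$, respectively.
Each of them is a product of at most $n^2$ elements of $R_n$.
By~\eqref{eq:sections}, the return map $\ret{g}{p}$ is a product of sections of the form
\[
(s_i)_{b_i a^j p}, \qquad 1 \leq i \leq \lambda,\quad j \geq 0 .
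\]
Such a section is trivial unless $s_i \in \Delta_n^{[n]}$ and $b_ia^jp \in S_n$.
If both $p_1 = b_ia^jp$ and $p_2 = b_{i'}a^{j'}p$ lie in $S_n$, then
\[
p_2p_1^{-1} = b_{i'}\,a^{j'-j}\,b_i^{-1} \in E_n,
\]
and so $p_1 = p_2$ by (S1).
Hence all non-trivial factors are sections of elements of $D^{[n]}$ at one and the same letter of $S_n$.
If this letter is $x_n$ or $y_n$, they all lie in the group $D^{[n+1]}$.
Otherwise they all lie in the group $A_{n+1}$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $g \in \Gamma$.
For every sufficiently large $m$, the return maps of $g$ at all vertices of level $m$ are elementary.
\end{proposition}

\begin{proof}
Let $n \geq 2$ and consider the level $Y = X_1 \times \cdots \times X_{n-1}$ of $\T_1$.
We claim that each element of $\Sigma_1$ has at most $r+2n$ non-trivial sections on $Y$.
This is clear for rooted elements.
By~\eqref{eq:directed}, an element of the form $(h,1)^{[i]}$ has at most two non-trivial sections on any level.
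The element $(1,c)^{[1]}$ has non-trivial sections on $Y$ only at $x_1\cdots x_{n-1}$, at the $r$ vertices $x_1 \cdots x_{n-2}u_{n-1,i}$, and in the subtrees rooted at $x_1\cdots x_{i-1}y_i$ for $1 \leq i \leq n-1$.
Each of these subtrees contributes at most two.
This proves the claim.

Choose $\lambda$ such that $\ret{g}{p} \in \Gamma_1$ is a product of $\lambda$ elements of $\Sigma_1$ for every $p \in X_0$.
Fix $p \in X_0$, put $\gamma = \ret{g}{p}$, and let $v \in Y$.
Expand
\[
\ret{\gamma}{v} = \gamma_{\gamma^{\ell-1}(v)} \cdots \gamma_{v}
\]
by~\eqref{eq:sections}, where $\ell$ is the length of the $\gamma$-orbit of $v$.
Each of the $\lambda$ factors of $\gamma$ contributes its sections at $\ell$ pairwise distinct vertices of $Y$, and all these sections lie in $\Sigma_n$.
By the claim, $\ret{\gamma}{v}$ is a product of at most $\lambda(r+2n)$ elements of $\Sigma_n$.
For all large $n$ this number is at most $n^2$.
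Lemma~\ref{lem:one-step} and~\eqref{eq:stages} then show that $\ret{g}{pvp'}$ is elementary for all $p \in X_0$, $v \in Y$, and $p' \in X_n$.
\end{proof}

Next we compare elementary elements by means of the invariants $\mu_j$.

\begin{lemma}\label{lem:mu}
Let $(h,c) \in P \times C$ and $j > n \geq 1$.
Then
\[
\mu_j\bigl((h,c)^{[n]}\bigr) = [\pr_j(h)] + (r+j-n-1)\,[\iota_j(c)] .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:directed}, the labels of $(h,c)^{[n]}$ on $X_n \times \cdots \times X_{j-1}$ are trivial, with the following possible exceptions:
\begin{itemize}
\item the label $\pr_j(h)$ at $x_n \cdots x_{j-2}z_{j-1}$;
\item the label $\iota_{j,i}(c)$ at $x_n \cdots x_{j-2}u_{j-1,i}$, for $1 \leq i \leq r$;
\item the label $\pr_j(\kappa_i(c))$ at $x_n \cdots x_{i-1}y_ix_{i+1}\cdots x_{j-2}z_{j-1}$, for $n \leq i \leq j-2$.
\end{itemize}
These vertices are fixed, because the labels at their proper ancestors are trivial.
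By (A3), and since each $\kappa_i$ is standard, the labels of the second and third kind are all conjugate to $\iota_j(c)$.
\end{proof}

\begin{lemma}\label{lem:elementary}
If two elementary elements of $\Gamma_n$ are conjugate in $W_n$, then they are conjugate in $\Gamma_n$.
\end{lemma}

\begin{proof}
If one of the two elements acts non-trivially on the first level, then so does the other.
In that case both lie in $A_n$, and projecting a conjugator to $A_n$ shows that they are conjugate in $A_n$.

Otherwise the elements have the form $(h,c)^{[n]}$ and $(h',c')^{[n]}$ with $h,h' \in H$.
Since $H$ contains $\bigoplus_j A_j$, we may assume that the first $n$ coordinates of $h$ and $h'$ are trivial.
By~\eqref{eq:mu-invariant} and Lemma~\ref{lem:mu}, for every $j > n$ we have
\[
[\pr_j(h)] + e_j[\iota_j(c)] = [\pr_j(h')] + e_j[\iota_j(c')],
\]
where $e_j = r+j-n-1 \geq 2$.
If $c = 1$, then no class occurs more than once on the left.
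If $c \neq 1$, then $[\iota_j(c)]$ is the only class that does.
The same applies on the right.
Therefore $[\iota_j(c)] = [\iota_j(c')]$, and consequently $[\pr_j(h)] = [\pr_j(h')]$.

As $\iota_j$ is a Frattini embedding, $c$ and $c'$ are conjugate in $C$.
Moreover $h$ and $h'$ are conjugate in $P$, and hence in $H$ by (H2).
So our two elements are conjugate in $D^{[n]}$, which lies in $\Gamma_n$ by Lemma~\ref{lem:wreath}.
\end{proof}

\begin{theorem}\label{thm:approximation}
Let $g,g' \in \Gamma$ and $w \in W_0$ satisfy $wgw^{-1} = g'$.
Then for every $m$ there is $u \in \Gamma$ with $ugu^{-1} = g'$ and $\pi_m(u) = \pi_m(w)$.
\end{theorem}

\begin{proof}
We may increase $m$.
By Proposition~\ref{prop:decay}, we can therefore assume that all return maps of $g$ and $g'$ on level $m$ are elementary.
For each vertex $v$ of this level, $\ret{g}{v}$ and $\ret{g'}{w(v)}$ are conjugate in $W_m$ by the first part of Lemma~\ref{lem:lifting}.
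By Lemma~\ref{lem:elementary} they are conjugate in $\Gamma_m$.
The second part of Lemma~\ref{lem:lifting} now provides $u$.
\end{proof}

For $g = g'$, the theorem says that the centralizer of $g$ in $\Gamma$ is dense in its centralizer in $\widehat{\Gamma}$.
Minasyan~\cite{Minasyan12} showed that this condition upgrades conjugacy separability to its hereditary version.
In our setting the argument is short.

\begin{corollary}\label{cor:hcs}
The group $\Gamma$ is hereditarily conjugacy separable.
\end{corollary}

\begin{proof}
Let $\Lambda \leq \Gamma$ have finite index.
By Proposition~\ref{prop:Gamma} it contains $\St_\Gamma(m)$ for some $m$.
Suppose that $g,g' \in \Lambda$ are conjugate in every finite quotient of $\Lambda$, and thus in $\pi_j(\Lambda)$ for every $j$.
By compactness, there is an element $w$ in the closure of $\Lambda$ in $W_0$ with $wgw^{-1} = g'$.
Theorem~\ref{thm:approximation} gives $u \in \Gamma$ with $ugu^{-1} = g'$ and $\pi_m(u) = \pi_m(w) \in \pi_m(\Lambda)$.
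Since $\St_\Gamma(m) \leq \Lambda$, we have $u \in \Lambda$.
\end{proof}

\section{Proofs of the main results}

It remains to embed $K$ and to collect the results of the previous sections.

\EmbeddingTheorem*

\begin{proof}
Let $\Gamma$ be the group from Section~\ref{sec:construction}.
By Proposition~\ref{prop:Gamma} and Corollary~\ref{cor:hcs}, it is a $2$-generated, just infinite, hereditarily conjugacy separable branch group, and $\widehat{\Gamma} = W_0$.
Define a continuous homomorphism
\[
\theta \colon K \to W_1^{X_0} \leq W_0, \qquad g \mapsto \bigl((\varepsilon(g),1)^{[1]},1,\ldots,1\bigr).
\]
Since $\varepsilon(G) \leq H$, Lemma~\ref{lem:wreath} gives $\theta(G) \leq \Gamma$.

For $j \geq 2$, Lemma~\ref{lem:mu} shows that $\mu_j(\theta(g)) = [\varepsilon_j(\bar{g})]$, where $\bar{g}$ is the image of $g$ in $Q_j$.
Suppose that $\theta(g)$ and $\theta(g')$ are conjugate in $W_0$.
Since each $\varepsilon_j$ is a Frattini embedding, \eqref{eq:mu-invariant} implies that $g$ and $g'$ have conjugate images in $Q_j$ for all $j \geq 2$.
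By compactness they are conjugate in $K$.
Taking $g' = 1$ shows in particular that $\theta$ is injective, so $\theta$ is a Frattini embedding.

The last assertion follows because two elements of the conjugacy separable group $\Gamma$ are conjugate in $\Gamma$ if and only if they are conjugate in $\widehat{\Gamma}$.
\end{proof}

\MainTheorem*

\begin{proof}
A countable residually finite group $G$ has a descending sequence $(M_n)_{n \geq 1}$ of finite index normal subgroups with trivial intersection.
Apply Theorem~\ref{thm:embedding} to $K = \varprojlim G/M_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frattini}]
Suppose that $G$ is countable and conjugacy separable.
Then the sequence $(M_n)$ above can be chosen so that each of the countably many pairs of non-conjugate elements remains non-conjugate in some $G/M_n$.
The embedding $G \to \Gamma$ from Theorem~\ref{thm:embedding} is then Frattini.
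Conversely, if $G$ is Frattini embedded in a conjugacy separable group, then the finite quotients of that group separate the conjugacy classes of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
A finitely generated linear group is linear over a finitely generated field, and it is residually finite by Mal'cev's theorem.
Up to isomorphism there are only countably many such groups, and only countably many finitely presented groups.
The direct sum of representatives of all groups in the statement is therefore countable and residually finite, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\end{document}
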